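\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal D}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Flag-transitive $2$-designs of affine type]{A short proof, with corrections, of the classification of the flag-transitive $2$-$(k^2,k,\lambda)$ designs of affine type with $\lambda\mid k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
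We classify, without machine computation, the $2$-$(k^2,k,\lambda)$ designs with $\lambda\mid k$ that have a flag-transitive affine group $G\nleq A\Gamma L_1(k^2)$. The result corrects a list of Montinaro. For $G\leq A\Gamma L_1(k^2)$ the blocks are shown to be affine subspaces, apart from one configuration in characteristic $2$ which is left open.
\end{abstract}
\maketitle

\section{Introduction, Main Theorem and Examples}

A $2$-$(v,k,\lambda)$ \emph{design} $\D$ consists of $v$ points and a set of $k$-subsets, the \emph{blocks}, covering every pair of points exactly $\lambda$ times. We always assume $2<k<v$. A group $G$ of automorphisms is \emph{flag-transitive} if it is transitive on the incident point-block pairs. It is of \emph{affine type} if the points form a vector space $V$ over $GF(p)$ and $G=T:G_0$, where $T$ is the translation group and $G_0\leq GL(V)$.

The flag-transitive designs with $\lambda=1$ are the subject of \cite{BDDKLS}, whose affine part is proved by Liebeck \cite{Lie}. For $\lambda=2$ see Liang and Montinaro \cite{LM}. The conditions $v=k^2$ and $\lambda\mid k$ include the affine planes, and they also arise in point-imprimitive symmetric designs \cite{M3}. Under these conditions Montinaro and Francot \cite{MF} began the classification, and Montinaro continued it for almost simple groups in \cite{M1} and for affine groups in \cite{M}. We set out to simplify the proof of \cite[Theorem 1.1]{M}. That theorem is false as stated, so we prove it in the following amended form.

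\begin{theorem}\label{main}
Let $\D$ be a $2$-$(k^2,k,\lambda)$ design with $k=p^m$ and $\lambda\mid k$, and let $G=T:G_0$ be a flag-transitive group of affine type. Then one of the following holds.
\begin{enumerate}
\item $G_0\leq\Gamma L_1(k^2)$. The blocks are affine subspaces, except possibly when $p=2$, $8\mid\lambda$, $4\mid m$ and $|G_0\cap GL_1(k^2)|=k+1$.
\item $\lambda=1$ and $\D$ is
\begin{enumerate}
\item a Desarguesian plane, and $G_0\leq\Gamma L_2(k)$ has a normal subgroup $SL_2(k)$, or $SL_2(3)$ with $k=5,7,11,23$, or $SL_2(5)$ with $k=9,11,19,29,59$;
\item a L\"uneburg plane of order $q^2$, and $Sz(q)\nor G_0$;
\item the Hall plane of order $9$, and $G_0\leq 2^{1+4}_-.S_5$; or
\item the Hering plane of order $27$, and $G_0\cong SL_2(13)$.
\end{enumerate}
\item $k=s^2$, $s\mid\lambda$ and $SL_2(s^2)\nor G_0$; or $(k,\lambda)=(9,3)$ and $SL_2(5)\nor G_0$.
\item $k=s^3$ with $s\geq4$ even, $s^2\mid\lambda$ and $SU_3(s)\nor G_0$.
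\item $k=\lambda=q^2$ and $Sp_4(q)'\nor G_0$.
\item $k=q^2$, $Sz(q)\nor G_0$, and either $\lambda=q$, or $q=8$ and $\lambda\in\{32,64\}$.
\item $k=\lambda=q^3$ with $q$ even and $G_2(q)\nor G_0$; or $(k,\lambda)=(8,4)$ and $G_0=G_2(2)'$.
\item $k=8$, $\lambda\in\{4,8\}$ and $3^{1+2}\nor G_0\leq\Gamma U_3(2)$.
\end{enumerate}
Cases (3)--(8) all occur, and up to isomorphism their pairs $(\D,G)$ are exactly those of Examples \ref{ExSL}--\ref{Ex8}.
\end{theorem}

The differences from \cite[Theorem 1.1]{M} are listed below. They refer to the arXiv text of June 2022; the later journal article \cite{M2} was not available to us for comparison.
\begin{itemize}
\item The unitary designs of odd characteristic in case (7) of \cite{M} do not exist. In \cite[Example 1.4]{M}, with $q=s^2$, the number of blocks through $0$ and a non-isotropic vector is $s^2\pm s$ according to the square class of its norm. The unitary designs of even characteristic in our case (4) are missing from \cite{M}.
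\item In our case (3), $\lambda$ can exceed $s$.
\item The Suzuki designs with $\lambda=q^2/2$ or $q^2$ exist only for $q=8$.
\item Some groups are missing from \cite{M}, for instance $SL_2(3)$ in (2), $A_6$ in (5) and $3^{1+2}:SL_2(3)$ in (8).
\end{itemize}

\emph{In one respect Theorem \ref{main} falls short of the statement in \cite{M}}, where (1) has no exception. The argument given there does not cover our exceptional configuration. With $d=[G_0:G_0\cap GL_1(k^2)]$, the last paragraph of the proof of \cite[Lemma 2.6]{M} takes $|G_B/T_B|$ to divide $d/\lambda$, although it is only shown to divide $d$. We close this gap when $8\nmid\lambda$. For the remaining configuration we have neither a proof nor a counterexample. The rest of the theorem does not depend on it.

The proof runs as follows. As in \cite{M}, the case $\lambda=1$ is quoted, and the candidates for $G_0$ come from Bamberg and Penttila \cite{BP}. The orbit formula \eqref{orb}, the use of $G_B/T_B$ and of $-1$, and most of the examples are also taken from \cite{M}, but no result of that paper is assumed. The saving comes from two elementary lemmas. Lemma \ref{count} exploits the fact that $\lambda$ is a power of $p$ to force large subgroups to fix a block. Lemma \ref{sub} then produces translations fixing that block. These replace the cohomology, the computer searches and most of the subgroup analysis in \cite{M}.

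Reading off $\lambda=2$ recovers \cite[Corollary 1.2]{M}.

\begin{corollary}
If $\lambda=2$ and $G_0\nleq\Gamma L_1(k^2)$ in Theorem \ref{main}, then $\D$ is the $2$-$(16,4,2)$ design of Example \ref{ExSL}.
\end{corollary}

We turn to the examples. Write $A^\#=A\setminus\{0\}$. Let $|V|=k^2$, and let $B\ni0$ be a $k$-subset on which $G_B$ is transitive, as it is when $B$ is a subspace. The members of $B^G$ through $0$ form $B^{G_0}$, and a vector in a $G_0$-orbit $\Omega$ lies in $|B^{G_0}||B\cap\Omega|/|\Omega|$ of them. Hence $\D=(V,B^G)$ is a flag-transitive $2$-design if and only if
\begin{equation}\label{orb}
|\Omega|=(k+1)\,|B\cap\Omega|\qquad\text{for every $G_0$-invariant }\Omega\subseteq V^\#,
\end{equation}
and then $\lambda=|B^{G_0}|/(k+1)$. Condition \eqref{orb} is automatic if $G_0$ is transitive on $V^\#$. Each example specifies $B$ and $G_0$.

\begin{example}\label{ExSL}
Let $B$ be a \emph{Baer subspace} of $V=V_2(s^2)$, that is, the $GF(s)$-span of a basis, and let $G_0\leq\Gamma L_2(s^2)$.
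\begin{enumerate}[(a)]
\item If $SL_2(s^2)\leq G_0$ and $B^{G_0}$ consists of $c$ orbits of $SL_2(s^2)$, where $c\mid s$, we obtain a design with $\lambda=cs$.
\item If $s=3$, $SL_2(5)\nor G_0$ and $B^{G_0}=B^{SL_2(5)}=B^{SL_2(9)}$, we obtain the design in (a) with $\lambda=3$.
\end{enumerate}
\end{example}

\begin{proof}
The group $SL_2(s^2)$ is transitive on $V^\#$, and the stabilizer $SL_2(s)$ of $B$ has index $s(s^2+1)$. Its orbits on Baer subspaces are labelled by the determinant of a basis, taken in $GF(s^2)^*/GF(s)^*$. The map $x\mapsto x^s$ inverts the labels, so $c=2$ occurs for every even $s$. Case (b) occurs because $PSL_2(3)$ is transitive in one of the two actions of $PSL_2(9)\cong A_6$ of degree $6$, which gives a factorization $SL_2(9)=SL_2(3)SL_2(5)$.
\end{proof}

\begin{example}\label{ExSU}
Let $s\geq4$ be even and put $\bar x=x^s$. Let $X=SU_3(s)$ preserve $Q(x)=x_1\bar x_2+x_2\bar x_1+x_3\bar x_3$ on $V=V_3(s^2)$. Let the element $x\mapsto ax^\theta$ of $\Gamma L_1(s^2)$ act on $V$ by
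\[
(x_1,x_2,x_3)\mapsto(\sqrt{a\bar a}\,x_1^\theta,\ \sqrt{a\bar a}\,x_2^\theta,\ ax_3^\theta),
\]
so that the normalizer of $X$ is $X:\Gamma L_1(s^2)$. Take $A\leq\Gamma L_1(s^2)$ and an $s$-subset $B_1\ni0$ of $GF(s^2)$. Then $G_0=X:A$ and $B=GF(s)^2\times B_1$ give a flag-transitive design with $\lambda\mid k$ if and only if
\begin{enumerate}[(i)]
\item the stabilizer of $B_1$ in the affine group $GF(s^2):A$ is transitive on $B_1$;
\item $|\Delta|=(s+1)|B_1\cap\Delta|$ for every orbit $\Delta$ of $Z_{s+1}A$ on $GF(s^2)^*$;
\item $|B_1^A|$ divides $s$.
\end{enumerate}
In that case $\lambda=s^2|B_1^A|$. For instance, $A=1$ and $B_1=GF(s)$ give a $2$-$(s^6,s^3,s^2)$ design.
\end{example}

\begin{proof}
The $X$-orbits on $V^\#$ are the level sets of $Q$. They have length $(s^3+1)(s^2-1)$ for $Q=0$ and $s^2(s^3+1)$ otherwise. On $B$ we have $Q(x)=x_3\bar x_3$, so \eqref{orb} is equivalent to (ii). The singular differences of points of $B$ form $U=GF(s)^2\times0$, so the linear parts of the elements of $G_B$ preserve $U$. The stabilizer of $U$ in $G_0$ is $SL_2(s):A$, where $SL_2(s)$ fixes $x_3$. Hence transitivity of $G_B$ on $B$ is equivalent to (i), and $|B^{G_0}|=s^2(s^3+1)|B_1^A|$.
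\end{proof}

\begin{example}\label{ExSp}
Let $Sp_4(q)'\leq G_0\leq\Gamma Sp_4(q)$, and let $B$ be a non-degenerate $2$-subspace of $V_4(q)$. We obtain a design with $\lambda=q^2$, since $Sp_4(q)'$ is transitive on $V^\#$ and on the $q^2(q^2+1)$ subspaces of this kind.
\end{example}

For the next example we recall some facts on $X=Sz(q)$, where $q=2^h$ and $h\geq3$ is odd \cite{Lu,Suz}. Put $\sigma=2^{(h+1)/2}$, let $e_1,\dots,e_4$ be the standard basis of $V=V_4(q)$, and write $V_i=\gen{e_1,\dots,e_i}$. The group $X$ has two orbits on $V^\#$. The shorter one, $\Omega$, consists of the non-zero multiples of
\begin{equation}\label{ovoid}
e_1\quad\text{and}\quad(ab+a^{\sigma+2}+b^\sigma,\ b,\ a,\ 1),\qquad a,b\in GF(q).
\end{equation}
The group $X$ contains the map $\phi$ reversing the coordinates, and the group $K=\{\diag(\mu^{\sigma+1},\mu,\mu^{-1},\mu^{-\sigma-1})\}$, which is semiregular on $V^\#$. The stabilizer of $V_1$ is $UK$, where $U$ has order $q^2$ and centralizes each $V_i/V_{i-1}$. Put $Z=Z(U)$. Every subgroup of $X$ of order $2^i(q-1)$ contains a conjugate of $K$. The proper subgroups containing $K$ are $K$, $K\gen\phi$, $ZK$, $UK$ and their conjugates under $\phi$. The normalizer of $X$ is $(Z_{q-1}\times X).Z_h$.

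\begin{example}\label{ExSz}
For $q=8$ and $\alpha,\beta\in GF(8)^*$ put $B_{\alpha,\beta}=\{(\alpha x^2,\beta y^4,x,y):x,y\in GF(8)\}$. The following give designs.
\begin{enumerate}[(a)]
\item Any $q$, $B=\gen{e_1,e_3}$ and any $G_0$ with $X\nor G_0$. Here $\lambda=q$.
\item $q=8$, $B=B_{1,1}$ and $G_0=X$ or $X:\mathrm{Aut}(GF(8))$. Here $\lambda=32$.
\item $q=8$, $B=B_{1,\beta}$ with $\beta\neq1$, and $G_0=X$. Here $\lambda=64$.
\end{enumerate}
Every $B_{\alpha,\beta}$ is equivalent under the normalizer of $X$ to a block in (b) or (c), and the blocks in (c) are equivalent to each other. The groups listed are all those with $X\nor G_0$ that preserve $B^X$.
\end{example}

\begin{proof}
For \eqref{orb} we need $|B\cap\Omega|=q-1$. In (a) this is clear from \eqref{ovoid}, and $X_B=ZK$.

Let $q=8$, so $\sigma=4$ and $B_{\alpha,\beta}$ is $K$-invariant. The scalar $c$ sends $B_{\alpha,\beta}$ to $B_{\alpha/c,\beta/c^3}$, so to count $B\cap\Omega$ we may take $\beta=1$. The $K$-orbits in $B\cap\Omega$ then correspond to the solutions of $\alpha x^2=x+x^6+1$, that is, of $\alpha=x^4+x^5+x^6$. The right side fixes $1$ and the roots of $x^3+x^2+1$, and it squares the roots of $x^3+x+1$. So there is exactly one solution.

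A $2$-subgroup of $X_B$ fixes one of the seven vectors in $B\cap\Omega$, none of which is a multiple of $e_1$ or $e_4$. Hence $X_B\leq K\gen\phi$. Put $\delta=\beta/\alpha^3$. The map $\phi$ sends $B_{\alpha,\beta}$ to $B_{\beta^{-2},\alpha^3}$, so it inverts $\delta$ and fixes $B$ exactly when $\delta=1$. This gives the values of $\lambda$. The subspaces with $\delta=1$ lie in $7$ orbits of $X$, and the others lie in $21$. Scalars and field automorphisms generate a group of order $21$ which is transitive on each of these two sets of orbits. The last assertions follow.
\end{proof}

\begin{example}\label{ExG2}
Let $q=2^h$. A subgroup $SL_3(q)$ of $G_2(q)'$ splits $V_6(q)$ into its natural module $B$ and the dual module, and $SL_3(q).2<G_2(q)$ interchanges the two \cite{Coop}. The stabilizer of $B$ in $G_2(q)$ is $SL_3(q)$, of index $q^3(q^3+1)$, and $G_2(q)'$ is transitive on $V^\#$. So we obtain a design with $\lambda=q^3$ if $G_2(q)\leq G_0\leq(Z_{q-1}\times G_2(q)).Z_h$, and one with $\lambda=4$ if $G_0=G_2(2)'\cong PSU_3(3)$.
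\end{example}

\begin{example}\label{Ex8}
Let $V=V_3(4)$ carry the form $\sum x_i\bar x_i$. Let $E\cong3^{1+2}$ be generated by $g=\diag(1,\omega,\omega^2)$ and the cyclic shift, where $\omega$ has order $3$. Its normalizer $N=\Gamma U_3(2)=E:GL_2(3)$ induces $S_4$ on the four orthogonal frames of $V$. Let $\mathcal X$ and $\mathcal Y$ be the $N$-orbits of
\[
\{(t,a,0)\}\quad\text{and}\quad\{(t,a,\bar a)\},\qquad t\in GF(2),\ a\in GF(4).
\]
The $E$-orbits in $\mathcal Y$ can be identified with the twelve ordered pairs of distinct frames. Suppose that $E\leq G_0\leq N$ and that $G_0$ is transitive on the frames. Then the $G_0$-orbits in $\mathcal X\cup\mathcal Y$ giving designs with $\lambda\mid8$ are as follows.
\[
\begin{array}{|c|c|l|l|}\hline
\text{Line}&\lambda&B^{G_0}&G_0/E\\\hline
1&4&\text{a perfect matching in }\mathcal Y&Z_8,\ Q_8,\ SD_{16}\\
2&4&\text{a directed $4$-cycle in }\mathcal Y&Z_8\\
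3&8&\text{an undirected $4$-cycle in }\mathcal Y&SD_{16}\\
4&8&\mathcal X&Z_8,\ Q_8,\ SD_{16},\ SL_2(3),\ GL_2(3)\\\hline
\end{array}
\]
\end{example}

\begin{proof}
The subgroups of $GL_2(3)$ transitive on the frames are the five in Line 4, and each contains $-1$. The orbits of $G_0$ on $V^\#$ are the $27$ singular and the $36$ non-singular vectors. Both displayed subspaces contain three non-zero singular vectors, so \eqref{orb} holds.

Consider the $15$ subspaces
\begin{equation}\label{fifteen}
\{0,be_1\}\oplus U,\qquad U=\gen{e_2},\ \gen{e_3}\ \text{ or }\ \{(0,a,c\bar a):a\in GF(4)\},\qquad b,c\in GF(4)^*.
\end{equation}
Each has stabilizer $\gen g$ in $E$. They fall into five $E$-orbits of length $9$: two given by $\gen{e_2}$ and $\gen{e_3}$, and three labelled by $bc$. The stabilizer in $N$ of the standard frame is generated by $E$, the diagonal matrices, conjugation, and the transposition $\tau$ of $e_2$ and $e_3$. Now $\tau$ represents $-1\in GL_2(3)$; it interchanges the first two orbits and fixes the other three. A diagonal matrix multiplies $bc$ by its determinant.

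Thus all $15$ subspaces lie in $\mathcal X\cup\mathcal Y$, and $G_0$ is transitive on the eight $E$-orbits in $\mathcal X$. Also $S_4$ is transitive on the twelve $E$-orbits in $\mathcal Y$, with stabilizer generated by a transposition, so this is its action on ordered pairs. Lines 1--3 list the orbits of $Z_4$, $Z_2^2$ and $D_8$ on these pairs, while $A_4$ and $S_4$ give $\lambda=12$.
\end{proof}

\section{Preliminary Reductions}

From now on $(\D,G)$ satisfies the hypotheses of Theorem \ref{main}. Put $H=G_0$, and let $B$ be a block through $0$. There are $r=[H:H_B]=\lambda(k+1)$ such blocks. Let $W\subseteq B$ be the subspace of translation vectors of $T_B$, and let $J\leq H$ be the group of linear parts of $G_B$. Since $|G_B|=k|H_B|=|W||J|$,
\begin{equation}\label{index}
[J:H_B]=k/|W|,\quad\text{and this divides }\lambda.
\end{equation}
So $B$ is a subspace if and only if $J=H_B$. Unless another field is named, ``$B$ is a subspace'' refers to $GF(p)$.

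\begin{lemma}\label{count}
The following hold.
\begin{enumerate}[(a)]
\item $H$ is irreducible. If $p$ is odd and $\Omega=-\Omega\subseteq V^\#$ is $H$-invariant, then $2(k+1)$ divides $|\Omega|$.
\item Let $\ell\neq p$ be a prime. An $\ell$-subgroup of $H$ preserving a set $\{x,-x\}$ with $x\neq0$ is conjugate to a subgroup of $H_B$.
\item If $X\nor H$ is transitive on an $H$-orbit $\Omega\subseteq V^\#$, then $[X:X_B]=\lambda_0(k+1)$ with $\lambda_0\mid\lambda$. If also $p\nmid|\Omega|$, then $X_B$ is transitive on $B\cap\Omega$, and $[X_z:X_{z,B}]=\lambda_0$ for $z\in B\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An invariant subspace of order $p^d$ satisfies $p^m+1\mid p^d-1$ by \eqref{orb}, so $2m\mid d$. For the second claim, join two points of $B$ when their difference lies in $\Omega$. This graph has odd order and is regular of valency $|B\cap\Omega|$, so the valency is even.

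(b) The subgroup preserves one of the $2$-sets $\{0,x\}$ and $\{x,-x\}$. So it fixes one of the $\lambda$ blocks containing that set, say $B'$, and one of the $k$ points of $B'$, say $y$. Then it fixes the block $B'-y$, which contains $0$.

(c) Each vector of $\Omega$ lies in the same number $\lambda_0$ of members of $B^X$. By \eqref{orb}, $|B^X|=\lambda_0(k+1)$, and this divides $r$ because $X\nor H$. It also divides $[X:X_{z,B}]=|\Omega|[X_z:X_{z,B}]$. If $p\nmid|\Omega|$, then $\lambda_0$ divides $[X_z:X_{z,B}]$, which is at most $\lambda_0$. So equality holds, and $X$ is transitive on the incident pairs in $\Omega\times B^X$.
\end{proof}

\begin{lemma}\label{sub}
The following hold.
\begin{enumerate}[(a)]
\item If $S\leq H_B$ is normal in $J$, then $b-b^s\in W$ for all $b\in B$ and $s\in S$.
\item If $S\leq H_B$ is a $p'$-group with $C_V(S)=0$, then $N_J(S)\leq H_B$.
\item $B$ is a subspace if $J$ has a normal $p'$-subgroup $S$ with $C_V(S)=0$. This is the case if $p$ is odd and $-1\in H$.
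\item A vector of $B$ fixed by a Sylow $p$-subgroup of $J$ lies in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:x\mapsto x^j+b$ lie in $G_B$, where $j$ normalizes $S\leq H_B$. For each $s\in S$ the group $S^g\leq G_B$ has an element with linear part $s$, and this element fixes $b$. It differs from $s$ by the translation through $b-b^s$, so $b-b^s\in W$. Every $b\in B$ equals $0^g$ for some $g\in G_B$, so (a) follows. In (b), summing over $S$ gives $|S|b\in W$, whence $b\in W$ and $j\in H_B$.

A normal $p'$-subgroup of $J$ lies in $H_B$ by \eqref{index}, so (b) gives the first part of (c). For the second part, $-1\in H_B$ by Lemma \ref{count}(b). In (d), the preimage $P$ of the Sylow subgroup is a Sylow subgroup of $G_B$, so it is transitive on $B$. If $z$ is the fixed vector, then $0^g+z=z^g\in B$ for all $g\in P$. Thus $B+z=B$.
\end{proof}

For affine planes we quote the known classification.

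\begin{theorem}[{Liebeck \cite[Main Theorem]{Lie}, Foulser \cite{Fou}}]\label{planes}
If $\lambda=1$, then $G_0\leq\Gamma L_1(k^2)$ or Theorem \ref{main}(2) holds.
\end{theorem}

\begin{lemma}\label{one}
If $H\leq\Gamma L_1(k^2)$, then Theorem \ref{main}(1) holds.
\end{lemma}

\begin{proof}
Put $C=H\cap GL_1(k^2)$. By Hilbert's Theorem 90, a subgroup of $H$ meeting $C$ trivially fixes a non-zero vector. If $p$ is odd, then all $H$-orbits on $V^\#$ have even length, so a Sylow $2$-subgroup meets $C$ non-trivially. Thus $-1\in H$, and Lemma \ref{sub}(c) applies.

Let $p=2$ and suppose that $B$ is not a subspace. Then $J\cap C=1$ by Lemma \ref{sub}(c). So the odd number $|C|$ divides $[H:J]$, and hence $k+1$. Two cosets of $W$ always form an affine subspace, so $4\mid[J:H_B]$ and $4\mid\lambda$. Also $\lambda\mid2m$, because $\lambda$ divides $|H|$. After conjugation $J$ contains $\iota:x\mapsto x^k$, which inverts $C$. By the Frattini argument $H=C:C_H(\iota)$. As $C_H(\iota)$ fixes a non-zero vector, \eqref{orb} gives $|C|=k+1$.

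It remains to exclude $\lambda=4$. In that case $H=CJ$, and $B$ consists of four cosets of $W$ spanning a $J$-invariant subspace $M$ of order $2k$. Let $f(x)=|B\cap(B+x)|/|W|$ be the number of translates of $B$ through $0$ and $x$. This function is $J$-invariant. It equals $4$ on $W$, $2$ on six further cosets in $M$, and $0$ elsewhere. The design condition reads
\begin{equation}\label{four}
\sum_{\zeta\in C}f(\zeta x)=4\qquad(x\neq0).
\end{equation}
For $x\in L=GF(k)$ we have $f(\zeta x)=f(\zeta^{-1}x)$, so $4\mid f(x)$. Hence $|M\cap L|\leq2|W|<k$.

Choose an additive character $\chi$ trivial on $M$ but not on $L=[V,\iota]$. Then $\chi^\iota$ is a different character, trivial on $M$ and in the same $C$-orbit. The Fourier transform $\hat f(\psi)=|\sum_{b\in B}\psi(b)|^2/|W|$ is non-negative, and it equals $4k$ at both $\chi$ and $\chi^\iota$. But the left side of \eqref{four} is $4k+4$ at $x=0$, so transforming it gives $\sum_{\zeta\in C}\hat f(\chi^\zeta)=4k$, a contradiction.
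\end{proof}

\emph{We assume henceforth that $\lambda>1$ and $H\nleq\Gamma L_1(k^2)$.} In particular $p(k+1)$ divides $|H|$. The next statement is the form in which we use \cite[Theorem 3.1]{BP}, which rests on \cite{GPPS} and on the classification of the finite simple groups.

\begin{proposition}\label{list}
If $k\neq8$, then $V=V_n(q)$ and $H\leq\Gamma L_n(q)$, where one of the following holds.
\begin{enumerate}[(a)]
\item $H$ has a normal subgroup $X=SL_n(q)$ with $n\geq2$, or $SU_n(q^{1/2})$ with $n\geq3$ odd, or $Sp_n(q)'$ or $\Omega_n^-(q)$ with $n\geq4$.
\item $k=9$, and $H\leq2^{1+4}_-.S_5$ or $SL_2(5)\nor H\leq\Gamma L_2(9)$.
\item $H$ has a quasisimple normal subgroup $X$ whose centralizer consists of scalars. Either $q$ is even and $(X,n)=(Sz(q),4)$ or $(G_2(q),6)$, or $(V,X)$ appears in the following table.
\end{enumerate}
\[
\begin{array}{|l|l||l|l|}\hline
V&X&V&X\\\hline
V_4(2)&A_7&V_9(4)&PSL_2(19),\ 3.J_3\\
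V_8(2)&PSL_2(17)&V_4(3)&A_5\\
V_{10}(2)&A_{11},\ A_{12},\ PSL_2(11),&V_6(3)&A_7,\ PSL_2(7),\\
&M_{11},\ M_{12},\ M_{22}&&SL_2(13),\ 2.PSL_3(4)\\
V_5(4)&PSL_2(11)&V_3(9)&PSL_2(7)\\
V_{12}(2)&A_{13},\ A_{14},\ PSL_2(25)&V_6(5)&A_7,\ 2.J_2\\
V_{18}(2)&A_{19},\ A_{20}&V_3(25)&3.A_7\\\hline
\end{array}
\]
If $X=A_c$ and $V\neq V_4(2)$ in the table, then $V$ is the fully deleted permutation module and $H\leq S_c\times GF(p)^*$.
\end{proposition}

\begin{proof}
If $m=1$, then $H$ is an irreducible subgroup of $GL_2(p)$ of order divisible by $p$, so it contains $SL_2(p)$. Let $m>1$, and let $\Phi$ be the largest divisor of $p^{2m}-1$ coprime to every $p^i-1$ with $0<i<2m$. Then $\Phi\mid k+1$, and $\Phi>1$ by Zsigmondy's theorem. Its prime divisors are congruent to $1$ modulo $2m$.

Let $N\nor H$ be generated by the Sylow subgroups for these primes. Then $N$ is irreducible, so $\mathrm{End}_N(V)$ is a field $GF(q)$, and $H\leq\Gamma L_n(q)$ with $n\geq2$. If $n=2$, Dickson's list \cite[II.8.27]{Hup} gives $N=SL_2(q)$, or else $N=SL_2(5)$ with $\Phi=5$ and so $q=9$.

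If $n\geq3$, apply \cite[Theorem 3.1]{BP} with $d=e=n$ to $H\cap GL_n(q)$. The reducible case is impossible. Since the primes dividing $\Phi$ exceed $2m$, so is the imprimitive case, and in the extension field case $N$ would centralize a field larger than $GF(q)$. The classical, symplectic type and nearly simple cases give (a)--(c). In (c) we have omitted the entries which are classical groups on their natural modules, and those for which $p(k+1)$ does not divide $(q-1)|\mathrm{Aut}(X)|$.
\end{proof}

We treat (c), (b) and (a) in this order. Subgroups and Brauer characters of individual groups are taken from \cite{At,AtMod}.

\section{The case where $G_0$ is nearly simple}

This section establishes the following result. It includes two groups with $k=8$, which are needed in Section \ref{end}.

\begin{theorem}\label{nearly}
Suppose that Proposition \ref{list}(c) holds, or that $k=8$ and $H$ has a normal subgroup $X=G_2(2)'$ or $3.A_6$. Then $(\D,G)$ is as in Example \ref{ExSz} or \ref{ExG2}.
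\end{theorem}

\begin{lemma}\label{small}
Neither the groups in the table of Proposition \ref{list} nor $3.A_6$ on $V_3(4)$ can occur.
\end{lemma}

\begin{proof}
We group the cases by the argument that excludes them.

\smallskip
\textbf{(i) Indices.} The group $A_7<GL_4(2)$ has no subgroup of index $10$ or $20$. For $X=3.J_3$, the index $[X:X_B]$ is a multiple of $19$ dividing $2^9\cdot27\cdot19$. But each maximal subgroup of $J_3$ has index divisible by $5$, $17$ or $81$.

\smallskip
\textbf{(ii) Orbit lengths.} Let $X=A_c$ act on its fully deleted permutation module, with $c\neq11,12$. For $c\neq5$, the non-zero multiples of the vectors $e_i-e_j$ form an invariant set of size $(p-1)\binom c2$, which is not divisible by $k+1$. For $c=5$, the ten permutations of $\pm(1,1,1,1,-1)$ contradict Lemma \ref{count}(a).

For $PSL_2(7)$, the module $V_6(3)$ is the deleted permutation module of degree $7$. Each of the $14$ subgroups $S_4$ fixes exactly two non-zero vectors. This gives an invariant set $\Omega=-\Omega$ of size at most $28$, again contradicting Lemma \ref{count}(a).

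For $PSL_2(19)$, all orbit lengths are divisible by $27$. So a Sylow $3$-subgroup of $H$ is $Z_3\times Z_9$ and is semiregular on $V^\#$. This is impossible for a non-cyclic abelian group.

\smallskip
\textbf{(iii) Subgroups of order $3$.} If $|H|_3=3(k+1)_3$, then $|H_B|_3=3$. By Lemma \ref{count}(b), all subgroups of order $3$ that fix a non-zero vector are then conjugate in $H$.

This excludes $X=3.A_c$ for $c=6,7$. Here $H$ induces at most $S_c$ on $A_c$, and a Sylow $3$-subgroup is $3^{1+2}$ of exponent $3$. Its non-central elements all have eigenvalue $1$, but their images in $A_c$ have two different cycle types.

It also excludes $PSL_2(11)$ on $V_5(4)$ when $H$ contains the scalar $\omega$ of order $3$. An element $g\in X$ of order $3$ is conjugate to its inverse, so $1$, $\omega$ and $\omega^2$ are all eigenvalues of $g$. But $\gen g\leq X$ is not conjugate to $\gen{\omega g}\nleq X$.

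\smallskip
\textbf{(iv) Fixed vectors.} In the remaining cases with $k=32$ we have $H\leq\mathrm{Aut}(X)$. The group $X$ contains a subgroup $11:5$ of $\Gamma L_1(2^{10})$, and an element $g$ of order $5$ in it fixes exactly three non-zero vectors. We may assume that $g$ fixes $B$. Suppose that an $H$-orbit $\Omega$ contains $f>0$ of these vectors, $f'$ of them in $B$. Then $f\equiv33f'\pmod5$ by \eqref{orb}, and $f'\leq f\leq3$ forces $f=3$. For $A_{11}$ and $A_{12}$ this is false, since the three vectors do not all have the same weight. In the other cases $\gen g$ is a Sylow subgroup of $H$, so its normalizer is transitive on the three vectors. But this normalizer has order prime to $3$.

For $PSL_2(17)$ we may assume that an element $g$ of order $9$ fixes $B$. Then $|C_V(g^3)|=4$, and $\gen g$ is semiregular outside this space. So $|B\setminus C_V(g^3)|$ is a multiple of $9$ between $12$ and $15$, which is absurd.

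For $PSL_2(25)$, the quotient $H/X$ is a $2$-group. So $|X_B|$ has odd part $15$, and $A_5\leq X_B$. An element $g$ of order $3$ lies in a Frobenius group $5^2:3$, so $C_V(g)\neq0$. The $2$-group $N_H(\gen g)/\gen g$ fixes some $z\in C_V(g)^\#$. Then $X_z$ is the maximal subgroup $N_X(\gen g)\cong D_{24}$, and $|z^H|=325$. Thus $A_5$ permutes the five vectors of $B\cap z^H$, although their stabilizers contain no $A_4$.

\smallskip
\textbf{(v) Invariant subspaces.} For $2.PSL_3(4)$, $SL_2(13)$ and $2.J_2$ we have $-1\in X$, so $B$ is a $3$-dimensional subspace.

In $2.PSL_3(4)$ some element of order $5$ fixes $B$. As $5\nmid|GL_3(3)|$, it is trivial on $B$ and on $V/B$, which is impossible.

In $SL_2(13)$ some subgroup of order $13$ fixes $B$. It has exactly two invariant $3$-spaces, so an element of order $3$ in its normalizer fixes $B$ too. But $|H|_3=3$ and $3\mid r$.

In $2.J_2$, let $C$ be the preimage of the involution centralizer $2^{1+4}:A_5$. The corresponding involution of $J_2$ lifts to an involution whose eigenspaces have dimensions $2$ and $4$, and $C$ preserves both. The kernel of $C$ on the first does not contain $-1$, and it has order at least $3840/|GL_2(5)|=8$. Being isomorphic to a normal subgroup of $2^{1+4}:A_5$, it contains a group $R\cong2^{1+4}$. Now $R$ is faithful, hence irreducible, on the second eigenspace, so it preserves no $3$-space. This contradicts Lemma \ref{count}(b).

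Finally let $X=PSL_2(7)$ act on $V_3(9)$. Each involution of $X$ fixes $8$ non-zero vectors, and a four-group fixes none. Let $\Omega$ be the set of non-zero vectors fixed by an involution of $X$. Then $|\Omega|\leq168$, so $|B\cap\Omega|\leq6$. A subgroup $D\cong D_8$ has constituents of degrees $1$ and $2$, so we may assume $D\leq X_B$ by Lemma \ref{count}(b). As $7\nmid|J|$, the group $J\cap X$ is $D_8$ or $S_4$. Lemma \ref{sub}(c), applied to $O_2(J\cap X)$, shows that $B$ is a subspace. Then $V\cong B\oplus B$ as $GF(3)D$-modules, so each of the five involutions of $D$ fixes two vectors of $B^\#$. These ten vectors are distinct, a contradiction.
\end{proof}

\begin{lemma}\label{G2}
If $X=G_2(q)'$, then $(\D,G)$ is as in Example \ref{ExG2}.
\end{lemma}

\begin{proof}
By Lemma \ref{count}(c), $[X:X_B]=\lambda_0(q^3+1)$ with $\lambda_0\mid q^3$. The maximal subgroups of $X$ with index dividing $q^3(q^3+1)$ are $SL_3(q).2$ for $q>2$, $SL_3(2)$ for $q=2$, and $J_2$ for $q=4$ \cite{At,Coop}. In the last case $X_B$ would have index $5$ or $10$ in $J_2$, which is impossible. So $SL_3(q)\leq X_B$. This group is transitive on the non-zero vectors of each of its two summands, and its other non-zero orbits have length at least $(q^3-1)(q^2-1)>k$. Hence $B$ is one of the summands.
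\end{proof}

\subsection{The Suzuki groups}
We keep the notation introduced before Example \ref{ExSz}. The matrices of $U$ in \cite[Chapter IV]{Lu} show the following.
\begin{itemize}
\item Every $t\in Z\setminus\{1\}$ has $C_V(t)=V_2$ and $[V_3,t]=V_1$.
\item Every $u\in U\setminus Z$ has $u^2\in Z$, and its fixed space on $V_3/V_1$ is $V_2/V_1$.
\item $Z\cong V_1$ as $GF(2)K$-modules.
\end{itemize}
The $\gen{e_i}$ are irreducible $GF(2)K$-modules. Reduced modulo $q-1$, their exponents $\sigma+1$, $1$, $-1$, $-\sigma-1$ have $2$, $1$, $h-1$, $h-2$ non-zero binary digits. So they are pairwise non-isomorphic, except that $\gen{e_1}\cong\gen{e_3}$ and $\gen{e_2}\cong\gen{e_4}$ when $q=8$.

By Lemma \ref{count}(c) and \eqref{index}, both $|X_B|$ and $|J\cap X|$ have odd part $q-1$. We may assume $K\leq X_B$, and then $B\cap\Omega$ is a single $K$-orbit. By \eqref{ovoid}, every coset of $V_1$ outside $V_3$ meets $\Omega$. Therefore
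\begin{equation}\label{tangent}
V_1\subseteq W\quad\Longrightarrow\quad B\subseteq V_3.
\end{equation}

\begin{lemma}\label{Sz1}
If $X=Sz(q)$, then $B$ is a subspace.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{sub}(c), $K$ is not normal in $J$, so we may assume that $J\cap X$ is $ZK$ or $UK$. Then $J$ fixes $V_1$. Since $K$ is semiregular, $|W|$ is $1$ or $q$. Thus $W^\#$ is empty or a single $K$-orbit, and so $W\subseteq C_V(Z)=V_2$.

Let $P\leq G_B$ be the preimage of $Z$. The map $g\mapsto0^g+V_3$ induces a $K$-homomorphism from $Z$ to $V/V_3\not\cong Z$. It is therefore zero, and $0^P\subseteq V_3$.

Suppose that $W\cap V_1=0$. If $g\in P$ has linear part $t$, then $g^2$ is the translation through $[0^g,t]\in V_1\cap W=0$. So $0^P\subseteq V_2$, and $g\mapsto0^g$ is a $K$-homomorphism $P\to V_2$ with kernel $1$ or $Z$. In the first case its image has a composition factor $Z\cong V_1$, and so contains $V_1$. In the second case $Z$ fixes a vector of the odd-sized set $B\cap\Omega$, and this vector lies in $V_2\cap\Omega=V_1^\#$. Either way $V_1\subseteq B$. A Sylow $2$-subgroup of $J$ fixes a vector of $V_1^\#$, so Lemma \ref{sub}(d) gives $W\cap V_1\neq0$, a contradiction.

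Hence $W=V_1$. By \eqref{tangent} we have $B\subseteq V_3$, and so $Z\leq X_B$. The Frattini argument and Lemma \ref{sub}(b) give $J=(J\cap X)N_J(K)=(J\cap X)H_B$. As $J\neq H_B$, it follows that $X_B=ZK$ and $J\cap X=UK$. Take $g\in G_B$ with linear part $u\in U\setminus Z$, and put $b=0^g$. Then $b\notin V_1$ because $u\notin X_B$, while $b+b^u=0^{g^2}\in V_1$ because $u^2\in X_B$. So $b\in V_2\setminus V_1$, and $B=V_1\cup(V_1+b^K)=V_2$ is a subspace after all.
\end{proof}

\begin{lemma}\label{Sz2}
If $X=Sz(q)$, then $(\D,G)$ is as in Example \ref{ExSz}.
\end{lemma}

\begin{proof}
The number $\lambda/\lambda_0$ divides the odd number $[H:X]$, so $B^H=B^X$. By Lemma \ref{Sz1}, $B$ is a $GF(2)K$-submodule of order $q^2$. If it contains $e_1$ or $e_4$, we may apply $\phi$ and assume $e_1\in B$. Then $B=V_2$ or $\gen{e_1,e_3}$ by \eqref{tangent}, and $B=V_2$ gives $\lambda=1$.

If $B$ contains neither vector, then it lies in neither $V_3$ nor $V_3^\phi$, because it meets $\Omega$. So $B$ is not a sum of two of the $\gen{e_i}$. Hence $q=8$, and $B$ is the sum of a diagonal submodule of $\gen{e_1,e_3}$ and one of $\gen{e_2,e_4}$. That is, $B=B_{\alpha,\beta}$ for some $\alpha,\beta\neq0$.
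\end{proof}

\begin{proof}[Proof of Theorem \ref{nearly}]
Combine Lemmas \ref{small}, \ref{G2} and \ref{Sz2}.
\end{proof}

\section{The case where $k=9$ and $G_0$ normalizes $2^{1+4}_-$ or $SL_2(5)$}

\begin{theorem}\label{nine}
If Proposition \ref{list}(b) holds, then $(\D,G)$ is as in Example \ref{ExSL}(b).
\end{theorem}

\begin{proof}
Here $|H|_3=3$, so $r=30$ and $3\nmid|H_B|$. First let $H\leq R.S_5$ with $R=2^{1+4}_-$. Then $HR/R$ contains $A_5$, so either $R\leq H$ or $H\cap R\leq\gen{-1}$.

If $R\leq H$, then $B$ is a subspace and $|R_B|\geq16$. The group $R$ has exponent $4$, and a Sylow $2$-subgroup of $GL_2(3)$ is $SD_{16}$, so $R_B$ is not faithful on $B$. Thus $B$ is the fixed space of one of the ten non-central involutions of $R$, contrary to $r=30$. So $H\cap R\leq\gen{-1}$, and $H$ has a normal subgroup $A_5$ or $SL_2(5)$. The first is excluded by Lemma \ref{small}. The second has endomorphism field $GF(9)$.

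We may therefore assume that $X=SL_2(5)\nor H\leq\Gamma L_2(9)$. Then $B$ is a subspace. It is not a $GF(9)$-subspace since $\lambda>1$, so it is a Baer subspace, with stabilizer $Y\cong SL_2(3)$ in $SL_2(9)$. The group $X_B=X\cap Y$ has order $4$ or $8$. If it were $Q_8$, then $Y$ and $N_X(Q_8)$ would both be the unique subgroup $SL_2(3)$ of $N_{SL_2(9)}(Q_8)\cong2.S_4$, giving $Y\leq X_B$. Hence $|B^X|=30$ and $B^H=B^X=B^{SL_2(9)}$.
\end{proof}

\section{The case where $G_0$ is classical}

In this section $k=8$ is allowed, provided that $X\neq SU_3(2)$.

\begin{theorem}\label{classical}
If $H$ has a normal subgroup $X$ as in Proposition \ref{list}(a), then $(\D,G)$ is as in Example \ref{ExSL}(a), \ref{ExSU} or \ref{ExSp}.
\end{theorem}

Let $\Omega$ be the set of non-zero singular vectors, with $\Omega=V^\#$ in the linear and symplectic cases. The $X$-orbits on $V^\#$ are $\Omega$ and, in the unitary and orthogonal cases, the non-zero level sets of the form \cite[Lemma 2.10.5]{KL}. Their lengths are all divisible by $q^{n/2}+1$, and $p\nmid|\Omega|$.

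Fix $z\in B\cap\Omega$ and put $Y=X_{z,B}$. By Lemma \ref{count}(c), $X_B$ is transitive on $B\cap\Omega$ and $[X_z:Y]$ divides $k$. Consequently, \emph{in any action of $X_z$, the length of a $Y$-orbit is divisible by the $p'$-part of the length of the $X_z$-orbit containing it.}

\begin{lemma}\label{rank}
$X$ is $SL_2(q)$ or $Sp_4(q)'$, or else $p=2$ and $X$ is $SU_3(q^{1/2})$ or $\Omega_4^-(q)$.
\end{lemma}

\begin{proof}
If $n\geq3$, then $k>q$, so $B\nsubseteq\gen z$. If moreover $X=SL_n(q)$, then $Y$ is transitive on $(V/\gen z)^\#$. This gives $q^{n/2}=|B|\geq q^{n-1}$, which is false.

Now let $X$ preserve a form, with $n\geq5$, and put $\bar V=z^\perp/\gen z$. On $\bar V$ the group $X_z$ induces the classical group of the same type. So all $Y$-orbits on $\bar V^\#$ have length divisible by $q^{(n-2)/2}+1$, and $Y$ is irreducible on $\bar V$ over $GF(p)$, as in Lemma \ref{count}(a).

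Let $R=O_p(X_z)$. For $y\notin z^\perp$, the map $g\mapsto y^g-y+\gen z$ is an $X_z$-equivariant homomorphism of $R$ onto $\bar V$. Since $[R:R\cap Y]\leq k<|\bar V|$, the image of $R\cap Y$ is non-zero, so it is all of $\bar V$. Thus $|y^Y|>k$, and $y\notin B$. Therefore $B\subseteq z^\perp$, and by irreducibility $B$ spans $z^\perp$. As $z\in B\cap\Omega$ was arbitrary, $B\cap\Omega\subseteq\gen z$. But \eqref{orb} gives $|B\cap\Omega|\geq q^{n/2-1}-1>q-1$.

Finally let $X$ be unitary or orthogonal with $p$ odd. The $X$-orbit of a non-singular vector $x$ contains $-x$ and has length $p^i(k+1)$ for some $i$. So the stabilizer of $\{x,-x\}$ has index $p^i(k+1)/2$ in $X$. By Lemma \ref{count}(b), its Sylow $2$-subgroup is conjugate into $X_B$. This contradicts $k+1\mid[X:X_B]$.
\end{proof}

\begin{lemma}\label{transitive}
If $X=SL_2(q)$ or $Sp_4(q)'$, then $B$ is a subspace.
\end{lemma}

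\begin{proof}
Suppose not. Then $q$ is even by Lemma \ref{sub}(c), and $W=0$ because $X_B$ is transitive on $B^\#$. By \eqref{index}, $[H:J]=k+1$, and so $[X:J\cap X]=k+1$. The group $Sp_4(q)'$ has no subgroup of index $q^2+1$ \cite[Table 5.2.A]{KL}. Hence $X=SL_2(q)$, and $J\cap X$ is the stabilizer of a $1$-space $L$.

Now $G_B\cong J$ contains an involution $g$ whose linear part is a transvection with axis $L$. We have $x^g-x\in L$ for all $x$, and the fixed points of $g$ lie in one coset of $L$. So two distinct points of $B$ differ by a vector of $L$. As $G_B$ is transitive on $B$ and $J$ fixes $L$, we get $B\cap L\neq0$. Transitivity of $X_B$ on $B^\#$ gives $B=L$, a contradiction.
\end{proof}

\begin{lemma}\label{SL}
If $X=SL_2(q)$, then $(\D,G)$ is as in Example \ref{ExSL}(a).
\end{lemma}

\begin{proof}
It suffices to show that $B$ is a Baer subspace. As $\lambda>1$, the block $B$ is not a $1$-space over $GF(q)$. So it spans $V$, and $q$ is not prime. The ring $\mathcal A\subseteq M_2(q)$ generated by $X_B$ acts faithfully and irreducibly on $B$. By Wedderburn's theorem $\mathcal A\cong M_d(F)$ for a field $F$ with $|F|^d=q$. Since nilpotent elements of $M_2(q)$ have square zero, $d\leq2$.

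If $d=2$, the matrix units of $\mathcal A$ span $M_2(q)$. So $F$ consists of scalars, and $B$ is a Baer subspace. If $d=1$, then $X_B=F^*$ by transitivity. Each $g\in F\setminus\{0,-1\}$ has $\det g=\det(1+g)=1$, and hence $g^2+g+1=0$. So $q=4$, and again $B$ is a Baer subspace.
\end{proof}

\begin{lemma}\label{Sp}
If $X=Sp_4(q)'$, then $(\D,G)$ is as in Example \ref{ExSp}.
\end{lemma}

\begin{proof}
The group $Y$ is transitive on $(z^\perp/\gen z)^\#$. If the subspace $B\cap z^\perp$ were not contained in $\gen z$, it would map onto $z^\perp/\gen z$ with $z$ in the kernel, giving $|B|>q^2$. Since $|B\cap z^\perp|\geq q$, we conclude that $B\cap z^\perp=\gen z$. This holds for all $z\in B^\#$, so $B$ is a non-degenerate $GF(q)$-subspace.
\end{proof}

\begin{lemma}\label{SU}
If $X=SU_3(s)$ with $s\geq4$ even, then $(\D,G)$ is as in Example \ref{ExSU}.
\end{lemma}

\begin{proof}
Both $|X_B|$ and $|J\cap X|$ have odd part $s^2-1$. By \cite[Tables 8.5--8.6]{BHRD}, the irreducible maximal subgroups of $X$ are $(s+1)^2:S_3$, $(s^2-s+1):3$ and the normalizers of the groups $SU_3(s_0)$, where $s$ is a proper odd power of $s_0$. Among these only $5^2:S_3$, for $s=4$, has order divisible by $s^2-1$, and its subgroups of order divisible by $15$ contain $5^2$. So $X_B$ and $J\cap X$ are reducible.

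Use the coordinates of Example \ref{ExSU}. The group $C=\{\diag(a,a,a^{-2}):a\bar a=1\}$ is semiregular on $V^\#$, and $s+1\nmid k-1$. So $X_B$ contains no conjugate of $C$. Hence $X_B$ fixes no singular $1$-space, for otherwise it would contain a full torus of order $s^2-1$ by Hall's theorem. We may thus assume that $X_B\leq X_{\gen{e_3}}=C\times SL_2(s)$.

The projection of $X_B$ on $SL_2(s)$ has order divisible by $s-1$ and, since $C\nleq X_B$, not coprime to $s+1$. By Dickson's list it is onto, and so $X_B=SL_2(s)$. The reducible group $J\cap X$ contains $X_B$, so it too lies in $C\times SL_2(s)$. Comparing orders gives $X_B=J\cap X\nor J$.

Put $V'=\gen{e_1,e_2}$ and $U=GF(s)^2\subset V'$. The group $X_B$ is semiregular on the non-singular vectors of $V'$, and hence on $\Omega\setminus V'$. Its orbits on $\Omega\cap V'$ are the images of $U^\#$ under $C$. As $|B\cap\Omega|=s^2-1$, we may assume $B\cap\Omega=U^\#$.

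A subgroup of order $s+1$ in $X_B$ fixes no vector of $V'^{\#}$. Summing Lemma \ref{sub}(a) over this subgroup shows that the projection of $B$ on $V'$ lies in $W$. So $W\cap V'$ is an $X_B$-submodule containing $U$, of order at most $s^3$. Since $V'/U$ is irreducible of order $s^2$, we get $W\cap V'=U$. Thus $B=GF(s)^2\times B_1$ for some $s$-set $B_1\ni0$. Finally $H=X:A$ with $A=H\cap\Gamma L_1(s^2)$.
\end{proof}

\begin{lemma}\label{Om}
$X$ is not $\Omega_4^-(q)$ with $q$ even.
\end{lemma}

\begin{proof}
Otherwise $X_z\cong q^2:(q+1)$, so $Y$ contains a cyclic group $C$ of order $q+1$. Its fixed space $F$ is a hyperbolic $2$-space, and its non-identity elements have no eigenvalue in $GF(q)$ on $V/F$. As $|B\cap\Omega|=q-1$, we have $B\cap\Omega\subseteq F$. This set is an $X_B$-orbit of odd length, so it meets only one of the two singular $1$-spaces of $F$. Hence $B\cap\Omega=\gen z^\#$.

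By transitivity of $G_B$, the block $B$ contains exactly $q$ affine lines with singular direction, and they partition $B$. Each of them is fixed by a non-identity element of $C$, and so lies in $F$. Then $B=F$, although $|F\cap\Omega|=2(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Lemma \ref{rank} leaves four groups, and Lemmas \ref{SL}--\ref{Om} deal with them.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{end}

Only $k=8$ remains, where $2^6-1$ has no primitive prime divisor. We use the notation of Example \ref{Ex8}, and write $Z=Z(E)$ for the group of scalars.

\begin{lemma}\label{eight}
If $k=8$, then $(\D,G)$ is as in Example \ref{ExG2} or \ref{Ex8}.
\end{lemma}

\begin{proof}
The maximal irreducible subgroups of $GL_6(2)$ are $GL_3(2)\wr S_2$, $\Gamma L_2(8)$, $\Gamma L_3(4)$ and $Sp_6(2)$. Descending through the maximal subgroups of the last three, and of $O_6^-(2)$ and $G_2(2)$ \cite{BHRD,At}, we see that one of the following holds:
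\begin{enumerate}[(a)]
\item $H$ has a normal subgroup $SL_6(2)$, $SL_3(4)$, $SL_2(8)$, $Sp_6(2)$, $\Omega_6^-(2)$, $G_2(2)'$ or $3.A_6$;
\item $H$ lies in $GL_3(2)\wr S_2$, $S_3\times GL_3(2)$ or $O_6^+(2)$;
\item $H$ lies in $\Gamma L_1(64)$, $GL_2(2)\wr S_3$ or $N=\Gamma U_3(2)$.
\end{enumerate}
Theorems \ref{nearly} and \ref{classical} settle (a). The three groups in (b) have orbits of length $14$, $21$ and $35$ respectively, contrary to \eqref{orb}. So assume (c), and recall that $H\nleq\Gamma L_1(64)$.

\smallskip
\textbf{(i) We may assume $H\leq N$.} Let $H\leq GL_2(2)\wr S_3$, and put $D=H\cap Z_3^3$. Then $D\neq1$, since $9$ divides $|H|$. Suppose $D=Z_3^3$. By Lemma \ref{count}(b), the subgroup $1\times Z_3^2$ fixes a block through $0$. It is semiregular on the $27$ vectors with all three components non-zero, but the block contains exactly three of them. So $D<Z_3^3$.

As $H$ is irreducible, it has a $3$-element permuting the summands cyclically, and this element is uniserial on $Z_3^3$. So in suitable coordinates $D=Z$ or $D=Z\gen g$. In both cases $Z$ is the only subgroup of order $3$ in $D$ without non-zero fixed vectors. Thus $H$ is semilinear over $GF(4)$ and monomial, and $H\leq N$.

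\smallskip
\textbf{(ii) $E\leq H$.} Suppose not. If $H$ is irreducible on $E/Z$, then $H\cap E\leq Z$. Since $9$ divides $|H|$, it follows that $H\cap E=Z$ and $HE/E\geq SL_2(3)$. The preimage of $\gen{-1}$ in $H$ is then a normal subgroup $Z\times Z_2$. So $O_2(H)\neq1$, contrary to the irreducibility of $H$ on $V$.

Hence $H$ fixes a frame. Then it has a normal Sylow $3$-subgroup $P\leq Z_3\wr Z_3$, and $H/P$ is a $2$-group. All $P$-orbits on $V^\#$ have length divisible by $9$, and $E\nleq P$, so $P$ is $Z_9$ or $Z_9:Z_3$. Thus $P$ has one or three cyclic subgroups of order $9$, all normal in $P$. One of them is normal in $H$, which gives $H\leq\Gamma L_1(64)$, a contradiction.

\smallskip
\textbf{(iii) The blocks.} The index $[E:E_B]$ divides $9$, and $Z\nleq E_B$ because $3\nmid7$. So $E_B$ is non-central of order $3$, and $E_B=J\cap E\nor J$ by \eqref{index}. Each of the twelve such subgroups of $E$ fixes a non-zero vector, so they are conjugate in $H$ by Lemma \ref{count}(b). Hence $H$ is transitive on the frames, and we may assume $E_B=\gen g$.

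Summing Lemma \ref{sub}(a) over $\gen g$ shows that the projection $U$ of $B$ on $\gen{e_2,e_3}$ equals $W\cap\gen{e_2,e_3}$. This is a non-zero $g$-invariant subspace of order at most $8$, so it has order $4$. Therefore $B$ is one of the subspaces \eqref{fifteen}, and Example \ref{Ex8} applies.
\end{proof}

The two examples overlap as follows. The subgroup $E:Z_8$ of $G_2(2)'$ meets $SL_3(2)$ in at most $6$ elements, so it is transitive on the $36$ blocks through $0$ in Example \ref{ExG2}. The subgroup $E:SD_{16}$ of $G_2(2)$ doubles this orbit. Hence the designs of $G_2(2)'$ and $G_2(2)$ are those in Lines 2 and 3 of Example \ref{Ex8}.

\begin{proof}[Proof of Theorem \ref{main}]
If $G_0\leq\Gamma L_1(k^2)$, apply Lemma \ref{one}. Otherwise, apply Theorem \ref{planes} if $\lambda=1$, and Lemma \ref{eight} if $\lambda>1$ and $k=8$. In all remaining cases Proposition \ref{list} holds, and its three alternatives are settled by Theorems \ref{classical}, \ref{nine} and \ref{nearly}. Existence was shown in Examples \ref{ExSL}--\ref{Ex8}.
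\end{proof}

\end{document}
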